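\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Strong ergodicity gives local spectral gap by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Marrakchi's theorem that an ergodic measure preserving action on a $\sigma$-finite space is strongly ergodic exactly when it has local spectral gap with respect to some set. The proof needs neither Zorn's lemma nor a Cheeger-type inequality. Strong ergodicity makes an averaging operator close to the mean on bounded functions, and the parallelogram law turns this into an $\rL^2$ estimate outside a small set.
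\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Marrakchi \cite{Ma18}, which identifies strong ergodicity with the local spectral gap property of \cite{BISG17}. We start with the two definitions. Throughout, sets are measurable and null sets are ignored. For a probability measure $\nu$, we write $\nu(f)=\int f \,\rd\nu$ and denote by $\|\cdot\|_\nu$ the norm of $\rL^2(X,\nu)$.

\begin{definition}
Consider a measure preserving action of a discrete group $\Gamma$ on a $\sigma$-finite measure space $(X,\mu)$. Put $(g\cdot f)(x)=f(g^{-1}x)$ and $\|f\|_{2,B}=\|\one_B f\|_{\rL^2(X,\mu)}$.

The action has \emph{local spectral gap} with respect to a set $B$ of finite positive measure if, for some finite $S\subset\Gamma$ and some $\kappa>0$,
\[ \|f\|_{2,B}\leq \kappa\sum_{g\in S}\|g\cdot f-f\|_{2,B} \quad\text{whenever } f\in\rL^2(X,\mu) \text{ and } \int_B f\,\rd\mu=0. \]

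Let $\nu$ be a probability measure equivalent to $\mu$. A bounded net $(h_i)$ in $\rL^\infty(X)$ is \emph{almost invariant} if $g\cdot h_i-h_i\to0$ in $\nu$-measure for each $g\in\Gamma$. It is \emph{trivial} if $h_i-\lambda_i\to0$ in $\nu$-measure for some scalars $\lambda_i$, or equivalently if $\|h_i-\nu(h_i)\|_\nu\to0$. The action is \emph{strongly ergodic} if all almost invariant bounded nets are trivial.
\end{definition}

Strong ergodicity does not depend on the choice of $\nu$. We have stated it in the form used in \cite{Ma18}; see also \cite[Section 2.2]{HMV17}. As is well known, testing only indicator functions gives the same notion, and sequences suffice when $\Gamma$ is countable.

\begin{letterthm}[{\cite[Theorem A]{Ma18}}]\label{thm:action}
For an ergodic measure preserving action of a discrete group $\Gamma$ on a $\sigma$-finite measure space $(X,\mu)$, the two conditions below are equivalent.
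\begin{enumerate}
\item The action is strongly ergodic.
\item The action has local spectral gap with respect to some set $B$ with $0<\mu(B)<\infty$.
\end{enumerate}
Under these conditions, $B$ can be found inside any given set $A$ of finite positive measure, with $\mu(A\setminus B)$ as small as desired.
\end{letterthm}

The implication $(2)\Rightarrow(1)$ is easy and goes back to \cite{BISG17}. Marrakchi proves the converse in two stages. He uses Zorn's lemma to remove a maximal set with small boundary, so that the remaining sets expand. He then passes from sets to functions by a Cheeger-type inequality, based on Namioka's trick. The later measure-theoretic proof of Li, Vigolo and Zhang \cite{LVZ20a} has the same two stages, the second being supplied by \cite{GMP16} or \cite{LVZ20b}.

We use neither stage, and obtain the $\rL^2$ inequality directly from the next criterion. By a \emph{Markov operator} we mean a bounded operator on $\rL^2$ which fixes $1$ and preserves nonnegative functions.

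\begin{letterthm}\label{thm:markov}
Let $(X,\nu)$ be a probability space, let $0<\delta\leq\frac18$, and let $P$ be a Markov operator on $\rL^2(X,\nu)$ such that
\begin{equation}\label{eq:hyp}
\|Pu-\nu(u)\|_\nu\leq\delta^2 \quad\text{whenever } |u|\leq1.
\end{equation}
Then every set $A$ with $\nu(X\setminus A)\leq\delta^2$ contains a set $B$ with $\nu(X\setminus B)\leq6\delta^2$ such that
\[ \|f\|_\nu\leq4\,\|f\,P(\one_B)-\one_B\,P(f)\|_\nu \]
for all $f\in\rL^2(X,\nu)$ which vanish outside $B$ and satisfy $\nu(f)=0$.
\end{letterthm}

In Section \ref{sec:action} we check that, for a strongly ergodic action, a Ces\`aro mean of the random walk satisfies \eqref{eq:hyp}. Theorem \ref{thm:action} follows at once. Marrakchi also proves a criterion for arbitrary von Neumann algebras, which we do not reprove.

The ingredients have precedents, although we have not seen them applied to Theorem \ref{thm:action}. Lemma \ref{lem:parallelogram} is a weak form of the little Grothendieck theorem, and perturbing an almost extremal vector is a familiar way to prove results of that kind; see \cite{Pi12}. The closest earlier statement is in \cite{ACHKRS10}, where Grothendieck's inequality is used to show that a finite graph of small discrepancy has small nontrivial eigenvalues once a few vertices are deleted. The repeated deletion in the proof of Theorem \ref{thm:markov} is a standard device for expanders with faulty vertices \cite{Up94}. Estimates from $\rL^\infty$ to $\rL^2$ for powers of a Markov operator also appear in \cite[Section 2]{ALT26}, where they are combined with maximality and coarea arguments.

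\section{The local spectral gap property for Markov operators}

This section contains the proof of Theorem \ref{thm:markov}. We first show that an operator which is small on bounded functions is small on all functions supported in a suitable large set.

\begin{lem}\label{lem:parallelogram}
Let $(X,\nu)$ be a probability space, let $\delta>0$, and let $T$ be a bounded operator on $\rL^2(X,\nu)$ with $\|Tu\|_\nu\leq\delta^2$ whenever $|u|\leq1$. Then there is a set $D$ with $\nu(X\setminus D)\leq4\delta^2$ such that $\|Tf\|_\nu\leq2\delta\|f\|_\nu$ for all $f\in\rL^2(X,\nu)$ vanishing outside $D$.
\end{lem}

\begin{proof}
Put $q(u)=\|Tu\|_\nu^2-\delta^2\|u\|_\nu^2$ and $m=\sup_{|u|\leq1}q(u)$, so that $0\leq m\leq\delta^4$. Choose $u_k$ with $|u_k|\leq1$ and $0\leq q(u_k)\to m$. Since $q(u_k)\geq0$, we have $\|u_k\|_\nu\leq\delta$. Along a subsequence, the functions $\chi_k=1-|u_k|$ therefore converge weakly in $\rL^2(X,\nu)$ to some $\chi$ with $0\leq\chi\leq1$ and $\|1-\chi\|_\nu\leq\delta$.

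If $|f|\leq1$, then $|u_k\pm\chi_kf|\leq1$, and the parallelogram law gives
\[ q(\chi_kf)=\tfrac12\big(q(u_k+\chi_kf)+q(u_k-\chi_kf)\big)-q(u_k)\leq m-q(u_k)\longrightarrow0. \]
As $T(\chi_kf)\to T(\chi f)$ weakly, it follows that
\[ \|T(\chi f)\|_\nu\leq\liminf_k\|T(\chi_kf)\|_\nu\leq\delta\|f\|_\nu. \]
By scaling and density, $\|T(\chi f)\|_\nu\leq\delta\|f\|_\nu$ for all $f\in\rL^2(X,\nu)$. Take $D=\{\chi\geq\frac12\}$. Chebyshev's inequality gives $\nu(X\setminus D)\leq4\delta^2$, and any $f$ vanishing outside $D$ can be written as $\chi f'$ with $|f'|\leq2|f|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Let $D$ be given by Lemma \ref{lem:parallelogram} for $Tf=Pf-\nu(f)$. We look for a large set $B\subset A\cap D$ on which $P(\one_B)\geq\frac12$. Define
\[ B_0=A\cap D,\qquad B_{k+1}=B_0\cap\{P(\one_{B_k})\geq\tfrac12\},\qquad B=\bigcap_kB_k. \]
The sets $B_k$ decrease, because $P$ preserves order. Hence $P(\one_{B_k})\to P(\one_B)$ in $\rL^2(X,\nu)$, and $P(\one_B)\geq\frac12$ on $B$.

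We have $\nu(X\setminus B_0)\leq5\delta^2$. If $\nu(X\setminus B_k)\leq6\delta^2$, then $\nu(B_k)\geq\frac34$, so $|T\one_{B_k}|\geq\frac14$ on $B_0\setminus B_{k+1}$. By Chebyshev's inequality and \eqref{eq:hyp},
\[ \nu(X\setminus B_{k+1})\leq5\delta^2+16\delta^4\leq6\delta^2. \]
By induction this bound holds for all $k$, and so $\nu(X\setminus B)\leq6\delta^2$.

If $f$ vanishes outside $B$ and $\nu(f)=0$, then $Pf=Tf$, and therefore
\[ \|f\,P(\one_B)-\one_B\,P(f)\|_\nu\geq\tfrac12\|f\|_\nu-2\delta\|f\|_\nu\geq\tfrac14\|f\|_\nu. \qedhere \]
\end{proof}

\section{Application to group actions}\label{sec:action}

It remains to build $P$ from the action. We use the Metropolis random walk, so that finite and infinite measures are treated together. When $\mu$ is a probability measure and $A=X$, the weights $c_g$ below all equal $1$, and $Q$ is the ordinary average over a finite subset of $\Gamma$.

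\begin{proof}[Proof of Theorem \ref{thm:action}]
$(1)\Rightarrow(2)$. Fix a set $A$ with $0<\mu(A)<\infty$, and fix $0<\delta\leq\frac18$. Choose a probability measure $\nu$ equivalent to $\mu$, proportional to $\mu$ on $A$, with $\nu(X\setminus A)\leq\delta^2$. For $g\in\Gamma$, write
\[ \nu_g=\min(\nu,g_*\nu)=c_g\,\nu, \qquad\text{where } 0<c_g\leq1. \]
By strong ergodicity, there are a nonempty finite set $K=K^{-1}\subset\Gamma$ and $\eta>0$ such that, for $|h|\leq1$,
\begin{equation}\label{eq:strong}
\sum_{g\in K}\int|h-g\cdot h|^2\,\rd\nu_g\leq\eta \quad\Longrightarrow\quad \|h-\nu(h)\|_\nu\leq\delta^2.
\end{equation}
Indeed, each $\nu_g$ is equivalent to $\nu$, so counterexamples indexed by the pairs $(K,\eta)$ would form a nontrivial almost invariant net. Fix an integer $n\geq4|K|/\eta$ and put
\[ Qf=\frac1{|K|}\sum_{g\in K}\big(c_g\,(g\cdot f)+(1-c_g)f\big),\qquad P=\frac1n\sum_{k=0}^{n-1}Q^k. \]
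These are Markov operators on $\rL^2(X,\nu)$; they are bounded because $\nu_g\leq g_*\nu$. Pairing $g$ with $g^{-1}$ and using $g_*\nu_{g^{-1}}=\nu_g$, we get for bounded $f$ and $h$
\begin{equation}\label{eq:form}
\int(f-Qf)\,\overline h\,\rd\nu=\frac1{2|K|}\sum_{g\in K}\int(f-g\cdot f)\,\overline{(h-g\cdot h)}\,\rd\nu_g.
\end{equation}
The case $h=1$ shows that $\nu(Qf)=\nu(f)$. Now let $|u|\leq1$ and $h=Pu$. Then $|h|\leq1$, $\nu(h)=\nu(u)$ and $|h-Qh|=\frac1n|u-Q^nu|\leq\frac2n$. By \eqref{eq:form} with $f=h$, the sum in \eqref{eq:strong} is at most $4|K|/n\leq\eta$. Thus $P$ satisfies \eqref{eq:hyp}.

Let $B\subset A$ be given by Theorem \ref{thm:markov}; note that $\mu(B)/\mu(A)\geq\nu(B)\geq1-6\delta^2$. Expanding the powers of $Q$ gives $Pf=\sum_{g\in S}p_g\,(g\cdot f)$, for a finite set $S\subset\Gamma$ and nonnegative functions $p_g$ with sum $1$. Hence, for $f\in\rL^2(X,\mu)$,
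\[ \one_Bf\,P(\one_B)-\one_B\,P(\one_Bf)=\sum_{g\in S}p_g\,\one_{B\cap gB}\,(f-g\cdot f). \]
If $\int_Bf\,\rd\mu=0$, we may apply Theorem \ref{thm:markov} to $\one_Bf$. Since $\nu$ is proportional to $\mu$ on $B$, we obtain
\[ \|f\|_{2,B}\leq4\sum_{g\in S}\|g\cdot f-f\|_{2,B\cap gB}\leq4\sum_{g\in S}\|g\cdot f-f\|_{2,B}. \]
This proves $(2)$. As $\delta$ is arbitrarily small, it also proves the last assertion.

$(2)\Rightarrow(1)$. Let $(h_i)$ be an almost invariant bounded net, and let $\lambda_i$ be the $\mu$-average of $h_i$ over $B$. Apply the local spectral gap inequality to $(h_i-\lambda_i)\one_Y$, where $Y=B\cup S^{-1}B$ has finite measure. This gives
\[ \|h_i-\lambda_i\|_{2,B}\leq\kappa\sum_{g\in S}\|g\cdot h_i-h_i\|_{2,B}\longrightarrow0. \]
By almost invariance, $h_i-\lambda_i\to0$ in measure on every translate of $B$. By ergodicity and $\sigma$-finiteness, countably many translates cover $X$. So $(h_i)$ is trivial.
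\end{proof}

\end{document}
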